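# COMPETITION INTERFACES WITHOUT BUSEMANN FUNCTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Pimentel proved that the competition interface of exponential last-passage percolation in the quadrant has an almost sure asymptotic direction, and they computed its law. We give a short self-contained proof. For each $\rho\in(0,1)$ we construct the weights together with one infinite geodesic, whose direction is deterministic and whose first step is horizontal with probability $\rho$. Since the interface cannot cross this geodesic, its upper and lower limiting directions have the same explicit law, and hence coincide. The strong law of large numbers for the second class particle follows.

## 1. Introduction

In last-passage percolation on the quadrant, the geodesics leaving the corner form two clusters according to their first step. The boundary between the clusters is the competition interface. For exponential weights, Ferrari and Pimentel [9] showed that it has a random asymptotic direction. They also showed that it encodes a second class particle in the totally asymmetric simple exclusion process with step initial condition. The rescaled position of that particle converges to a uniform variable, in law by Ferrari and Kipnis [7] and almost surely by Mountford and Guiol [11]. The proof in [9] follows the program of Newman [12]. It uses a concentration inequality to bound the wandering of geodesics and a local modification argument to make them coalesce, and it takes the law of the direction from [7]. More general initial conditions are treated in [5, 8], and the partially asymmetric process in [1].

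The simplest earlier approach known to us goes through Busemann functions; see Georgiou, Rassoul-Agha and Seppäläinen [10] and the accounts in [13, 15, 16]. One starts from the shape theorem and the stationary growth process. One then constructs the Busemann functions of all directions on a common probability space, proves that they are monotone in the direction, and identifies their laws. The interface points in the direction where a Busemann increment changes sign.

We show that this construction can be omitted. The upper and lower limiting directions of the interface are functions of the weights, so their laws can be estimated in any realization of the weights, and a different realization may be used for each estimate. We therefore fix one stationary process and define the weights from it. This produces an infinite geodesic by an explicit rule, and the geodesic bounds the interface on one side. The resulting bounds on the two distribution functions match, which gives the convergence and the law at once. We need no Busemann limits, no coupling of different stationary processes, and no uniqueness or coalescence of infinite geodesics. Neither the shape theorem nor the exclusion process enters the proof of Theorem 1. Its only tools are a linear change of variables and the Chernoff bound for sums of independent exponentials.

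The individual ingredients are known. The stationary process, its dual weights and its reversal are from Balázs, Cator and Seppäläinen [2], and go back to Burke [3] and to Cator and Groeneboom [4]. That the path of minimal increments is a geodesic for the dual weights appears in [2] and in Section 4 of [8], where it is used to study fluctuations. Finding the direction of such a path from the linear growth of the stationary process, and comparing it with the interface, are ideas we take from [10, 15, 16]. The law of its first step is recorded in [16]. What we add is the observation that these facts, used for one parameter at a time, already prove the theorem.

Section 2 states the results and deduces them from a proposition about a single geodesic. Section 3 proves that proposition. Every result we use is proved below.

## 2. The growth model and the exclusion process

Let $\mathbb N=\{0,1,2,\dots\}$, $e_1=(1,0)$ and $e_2=(0,1)$. For $z=(i,j)\in\mathbb N^2$ put $|z|=i+j$. The *predecessors* of $z$ are those of $z-e_1$, $z-e_2$ that lie in $\mathbb N^2$. Let $w=(w(z),\,z\in\mathbb N^2)$ be independent exponential variables of rate 1, called *weights*. An *up/right path* has steps in $\{e_1,e_2\}$, and its weight is the sum of $w$ over its sites. Let $G(z)$ be the largest weight of an up/right path from $0$ to $z$. Then $G(0)=w(0)$ and

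$$
G(z)=w(z)+\max\{G(z'):z'\text{ is a predecessor of }z\},\qquad z\ne0. \tag{1}
$$

Almost surely, distinct finite paths have distinct weights, and we work on this event. The maximizing path is then unique, and we call it the *geodesic* to $z$. It reaches $z$ from the predecessor with the larger value of $G$.

*The competition interface.* Put $\varphi_0=0$ and

$$
\varphi_{n+1}=\operatorname*{arg\,min}\{G(z):z\in\{\varphi_n+e_1,\ \varphi_n+e_2\}\}. \tag{2}
$$

This is definition (8) of [9], with the corner moved from $(1,1)$ to the origin. We write $\varphi_n=(a_n,b_n)$, so that $a_n+b_n=n$. Lemma 3 below confirms that $\varphi$ separates the two clusters.

**Theorem 1** (Ferrari and Pimentel [9]). *Almost surely,*

$$
\lim_{n\to\infty}\frac{\varphi_n}{\|\varphi_n\|_2}=(\cos\theta,\sin\theta),
$$

*where the random angle $\theta\in[0,90^\circ]$ satisfies*

$$
\mathbb P(\theta\le\alpha)=\frac{\sqrt{\sin\alpha}}{\sqrt{\sin\alpha}+\sqrt{\cos\alpha}},\qquad \alpha\in[0,90^\circ]. \tag{3}
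$$

*The second class particle.* In the totally asymmetric simple exclusion process on $\mathbb Z$, each particle jumps one unit to the right at rate 1, provided that the target site is empty. Run two copies with the same Poisson clocks, from the configurations $\mathbf 1\{x\le-1\}$ and $\mathbf 1\{x\le0\}$. At time $t$ they differ at a single site $X(t)$, the position of the *second class particle*. Write $*$ at that site, $1$ at the sites occupied in both copies, and $0$ elsewhere. The resulting word starts as $\cdots111*000\cdots$, and each adjacent pair of the form $10$, $1*$ or $*0$ is transposed at rate 1.

**Theorem 2** (Mountford and Guiol [11], Ferrari and Pimentel [9]). *As $t\to\infty$, $X(t)/t$ converges almost surely to a random variable that is uniform on $[-1,1]$.*

*The interface and one geodesic.* We first record the separation property.

**Lemma 3.** *Let $z=(i,j)$ with $|z|=n+1$. The geodesic to $z$ passes through $e_1$ if and only if $i>a_n$.*

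*Proof.* The case $n=0$ is clear. Assume the statement for $n$, and let $|z|=n+2$. Recall that $a_{n+1}\in\{a_n,a_n+1\}$.

If $i\ge a_n+2$, every predecessor of $z$ has first coordinate greater than $a_n$. So the geodesic to $z$ passes through $e_1$, and also $i>a_{n+1}$.

If $i\le a_n$, every predecessor has first coordinate at most $a_n$. So the geodesic avoids $e_1$, and also $i\le a_{n+1}$.

If $i=a_n+1$, the predecessors are $\varphi_n+e_1$ and $\varphi_n+e_2$. The geodesic passes through $e_1$ exactly when $G(\varphi_n+e_1)>G(\varphi_n+e_2)$. By (2) this means $a_{n+1}=a_n$, that is, $i>a_{n+1}$. $\square$

We parametrize directions by

$$
u(\rho)=\frac{(\rho^2,\ (1-\rho)^2)}{\rho^2+(1-\rho)^2},\qquad \rho\in[0,1].
$$

The first coordinate $s(\rho)$ of $u(\rho)$ is an increasing homeomorphism of $[0,1]$. The next proposition is proved in Section 3.

**Proposition 4.** *For each $\rho\in(0,1)$ there is a probability space carrying independent rate 1 exponential weights $w$ and an up/right path $0=\pi_0,\pi_1,\dots$ such that:*

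(a) *almost surely, $(\pi_0,\dots,\pi_n)$ is the geodesic to $\pi_n$ for every $n$;*

(b) $\mathbb P(\pi_1=e_1)=\rho$;

(c) *$\pi_n/n\to u(\rho)$ almost surely.*

*Proof of Theorem 1.* Define $R^-\le R^+$ in $[0,1]$ by

$$
s(R^-)=\liminf_{n\to\infty}\frac{a_n}{n},\qquad s(R^+)=\limsup_{n\to\infty}\frac{a_n}{n}.
$$

These are measurable functions of $w$, so their laws do not depend on the space where $w$ is realized. Fix $\rho\in(0,1)$ and use the space of Proposition 4.

On $\{\pi_1=e_1\}$, (a) and Lemma 3 show that the first coordinate of $\pi_{n+1}$ exceeds $a_n$ for all $n$. Then $R^+\le\rho$ by (c). On $\{\pi_1=e_2\}$ that coordinate is at most $a_n$ for all $n$, so $R^-\ge\rho$. By (b),

$$
\mathbb P(R^+\le\rho)\ge\rho,\qquad \mathbb P(R^-<\rho)\le\rho. \tag{4}
$$

These inequalities concern only the laws of $R^\pm$, and they hold for every $\rho\in(0,1)$. Hence, for $0<\rho<\rho'<1$,

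$$
\rho\le\mathbb P(R^+\le\rho)\le\mathbb P(R^-\le\rho)\le\mathbb P(R^-<\rho')\le\rho'.
$$

Letting $\rho'\downarrow\rho$ shows that $R^+$ and $R^-$ are both uniform on $[0,1]$. Their difference is nonnegative and has mean zero, so it vanishes almost surely. Calling the common value $R$, we have

$$
\varphi_n/n\to u(R)\quad\text{a.s.},\qquad R\text{ uniform on }[0,1]. \tag{5}
$$

The angle of $u(R)$ satisfies $\tan\theta=(1-R)^2/R^2$. Thus $\theta\le\alpha$ if and only if $R\ge\sqrt{\cos\alpha}/(\sqrt{\sin\alpha}+\sqrt{\cos\alpha})$, which gives (3). $\square$

*From the interface to the particle.* Theorem 2 needs two more facts. The first is the pair representation of [9], which rests on Rost's correspondence [14] between exclusion and growth. Put $\tau_n=G(\varphi_n)-w(0)$. These times increase strictly, and they tend to infinity because $G(i,j)\ge\max\{G(i,0),G(0,j)\}$.

**Lemma 5.** *The process equal to $a_n-b_n$ on $[\tau_n,\tau_{n+1})$, $n\ge0$, has the same law as $(X(t),\,t\ge0)$.*

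*Proof.* Replace the letter $*$ by a marked pair $[01]$. The moves of $*$ become

$$
1[01]\to[01]1,\qquad [01]0\to0[01].
$$

If the mark is ignored, each of these transposes one adjacent pair $10$. Every other pair $10$ in the new word corresponds to a pair $10$ in the old one. So the unmarked word is an exclusion process started from $\cdots111\,01\,000\cdots$.

Number its particles $0,1,\dots$ from right to left and its holes $0,1,\dots$ from left to right. Let $A_t$ be the set of $(i,j)$ such that hole $i$ is to the left of particle $j$ at time $t$. Then $A_0=\{0\}$. Particle $j$ is immediately to the left of hole $i$ exactly when $(i,j)\notin A_t$ and all predecessors of $(i,j)$ are in $A_t$. Thus $A_t$ is the Markov chain on finite sets that adds each such site at rate 1. By (1) and the memoryless property, $\{z:G(z)-w(0)\le t\}$ is the same chain. We may therefore assume that particle $j$ passes hole $i$ at time $G(i,j)-w(0)$.

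The marked pair initially consists of hole $0$ and particle $0$. Suppose that it consists of hole $i$ and particle $j$. It next changes when particle $j$ passes hole $i+1$ or when particle $j+1$ passes hole $i$, whichever happens first. In the first case its labels become $(i+1,j)$ and $*$ moves right. In the second they become $(i,j+1)$ and $*$ moves left. This is rule (2). So the $n$th move occurs at time $\tau_n$, and it leaves $*$ at $a_n-b_n$. $\square$

The second fact is Rost's law of large numbers [14]. We recover it at the end of Section 3. Put $\mu(x,y)=(\sqrt x+\sqrt y)^2$.

**Lemma 6.** *Almost surely, $G(z_n)/n\to\mu(p)$ for every $p\in(0,\infty)^2$ and every sequence $z_n\in\mathbb N^2$ with $z_n/n\to p$.*

*Proof of Theorem 2.* Since $0<R<1$ almost surely, (5) and Lemma 6 give

$$
\frac{\tau_n}{n}\to\frac1{R^2+(1-R)^2},\qquad \frac{a_n-b_n}{n}\to\frac{2R-1}{R^2+(1-R)^2}.
$$

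In particular $\tau_{n+1}/\tau_n\to1$. Hence the process of Lemma 5, divided by $t$, converges almost surely to $2R-1$, which is uniform on $[-1,1]$. This is a property of the law of the trajectory, so it also holds for $X$. $\square$

## 3. A geodesic from the stationary process

Fix $\rho\in(0,1)$. Let $Y(z)$, $z\in\mathbb N^2\setminus\{0\}$, be independent exponential variables, with rate $\rho$ on the horizontal axis, rate $1-\rho$ on the vertical axis, and rate $1$ elsewhere. Define $B(0)=0$ and

$$
B(z)=Y(z)+\max\{B(z'):z'\text{ is a predecessor of }z\},\qquad z\neq 0. \tag{6}
$$

This is the stationary process of [2]. We *define* the weights by

$$
w(z)=\min\{B(z+e_1),B(z+e_2)\}-B(z),\qquad z\in\mathbb N^2. \tag{7}
$$

Throughout this section, $G$ is computed from these weights.

The next lemma is the reversal property of [2]. We prove it by writing down the density. A Burke property for periodic polymers is proved in a similar way in [6].

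**Lemma 7.** *Let $v=(k,m)\in\mathbb N^2\setminus\{0\}$ and $\Lambda=\{0,\dots,k\}\times\{0,\dots,m\}$. For a function $f$ on $\Lambda$ put $f^*(z)=f(v)-f(v-z)$. Then $(B^*(z),\,z\in\Lambda)$ and $(B(z),\,z\in\Lambda)$ have the same law.*

*Proof.* Let $C\subset\mathbb R^{\Lambda\setminus\{0\}}$ be the set of functions on $\Lambda$ that vanish at $0$ and increase strictly in each coordinate. Recursion (6) is a bijection from $(0,\infty)^{\Lambda\setminus\{0\}}$ onto $C$. It preserves Lebesgue measure by Fubini's theorem, because $B(z)$ equals $Y(z)$ plus a function of the variables $Y(z')$ with $|z'|<|z|$. So $B$ has density $\rho^k(1-\rho)^me^{-H(f)}$ on $C$, where

$$
H(f)=\rho f(k,0)+(1-\rho)f(0,m)+\sum\big(f_{NE}-\max\{f_{SE},f_{NW}\}\big).
$$

The sum runs over the $km$ unit squares of $\Lambda$, and the subscripts denote the values of $f$ at their corners.

The map $f\mapsto f^*$ is a linear involution that maps $C$ onto itself, so it also preserves Lebesgue measure. It remains to check that $H(f^*)=H(f)$. We have

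$$
H(f^*)=\rho\big(f(v)-f(0,m)\big)+(1-\rho)\big(f(v)-f(k,0)\big)+\sum\big(\min\{f_{SE},f_{NW}\}-f_{SW}\big).
$$

The maximum and the minimum of two numbers add up to their sum. Therefore

$$
H(f)-H(f^*)=f(k,0)+f(0,m)-f(v)+\sum\big(f_{NE}-f_{SE}-f_{NW}+f_{SW}\big).
$$

The last sum telescopes to $f(v)-f(k,0)-f(0,m)$, so the difference is zero. $\square$

For $\lambda\in(0,1)$ let

$$
L_\lambda(x,y)=\frac x\lambda+\frac y{1-\lambda}.
$$

**Lemma 8.** *The weights (7) are independent exponential variables of rate 1. Moreover, almost surely,*

$$
B(z)=L_\rho(z)+o(|z|)\qquad\text{as }|z|\to\infty. \tag{8}
$$

*Proof.* Use the notation of Lemma 7. For $z\in\Lambda$ off the axes,

$$
w(v-z)=B^*(z)-\max\{B^*(z-e_1),B^*(z-e_2)\}.
$$

By Lemma 7 and (6), these variables have the same joint law as the corresponding $Y(z)$. Since $v$ is arbitrary, the first assertion follows.

Next, $B(v)=B^*(k,0)+B(0,m)$. The first term is distributed as a sum of $k$ independent exponentials of rate $\rho$. The second is a sum of $m$ independent exponentials of rate $1-\rho$. Apply the Chernoff bound to each term separately, noting that $k,m\le|v|$. For every $\varepsilon>0$ we obtain $c=c(\rho,\varepsilon)>0$ such that

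$$
\mathbb P\big(|B(v)-L_\rho(v)|>\varepsilon|v|\big)\le4e^{-c|v|}\qquad\text{for all }v.
$$

This is summable over $\mathbb N^2$, so the Borel–Cantelli lemma gives (8). $\square$

*Proof of Proposition 4.* Take the weights (7). Put $\pi_0=0$, and let $\pi_{n+1}$ be whichever of $\pi_n+e_1$, $\pi_n+e_2$ has the smaller value of $B$, with ties broken in favor of $e_1$. Then

$$
\mathbb P(\pi_1=e_1)=\mathbb P\big(Y(e_1)\le Y(e_2)\big)=\rho,
$$

which is (b).

By (7), every step $z\to z'$ of an up/right path satisfies $w(z)\le B(z')-B(z)$, and equality holds for the steps of $\pi$. Summing along a path from $0$ to $z$ gives

$$
G(z)\le B(z)+w(z)\le B(z+e_1). \tag{9}
$$

The path $(\pi_0,\dots,\pi_n)$ has weight $B(\pi_n)+w(\pi_n)=B(\pi_{n+1})$, so it attains the first bound in (9). This proves (a), and shows that

$$
G(\pi_n)=B(\pi_{n+1})=L_\rho(\pi_n)+o(n)\quad\text{a.s.} \tag{10}
$$

By (8) and (9), the inequality

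$$
\limsup_{|z|\to\infty}\frac{G(z)-L_\lambda(z)}{|z|}\le0 \tag{11}
$$

holds almost surely when $\lambda=\rho$. But (11) is an event determined by $w$, and the law of $w$ does not depend on $\rho$. The same construction with $\lambda$ in place of $\rho$ therefore shows that (11) has probability one for each $\lambda\in(0,1)$, in any realization of the weights. In particular, on our space it holds almost surely for all rational $\lambda\in(0,1)$ at once.

Let $(x,y)$ be a limit point of $\pi_n/n$, so that $x+y=1$. By (10) and (11),

$$
L_\rho(x,y)\le L_\lambda(x,y)
$$

for all rational $\lambda\in(0,1)$, and by continuity for all $\lambda\in(0,1)$. The derivative in $\lambda$ thus vanishes at $\rho$, which means $x/\rho^2=y/(1-\rho)^2$. Hence $(x,y)=u(\rho)$. The bounded sequence $\pi_n/n$ has no other limit point, and (c) follows. $\square$

This completes the proof of Theorem 1. It remains to prove Lemma 6, which was used only for Theorem 2.

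*Proof of Lemma 6.* For $p\in(0,\infty)^2$ we have $\min_\lambda L_\lambda(p)=\mu(p)$. So (11), for all rational $\lambda$, gives $\limsup G(z_n)/n\le\mu(p)$.

For the lower bound, fix $q$ with positive rational coordinates and write $q=r\,u(\rho)$ with $r>0$ and $\rho\in(0,1)$. On the space constructed with this $\rho$, (10) and (c) give

$$
G(\pi_n)/n\to L_\rho(u(\rho))=\mu(u(\rho)).
$$

If $0<r'<r$, then $\pi_{\lfloor r'n\rfloor}\le\lfloor nq\rfloor$ coordinatewise for large $n$. Since $G$ increases in each coordinate, letting $r'\uparrow r$ yields

$$
\liminf_{n\to\infty}G(\lfloor nq\rfloor)/n\ge\mu(q)\quad\text{a.s.}
$$

This event is determined by $w$, so in any realization it holds almost surely for all such $q$ at once. If $q<p$ in both coordinates, then $z_n\ge\lfloor nq\rfloor$ for large $n$, and so $\liminf G(z_n)/n\ge\mu(q)$. Now let $q\to p$. $\square$

## 4. Final remarks

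The parameter $\rho$ is used twice to pass between probability spaces, in (4) and in (11). Both statements concern only the law of $w$. This is why the stationary processes never have to be coupled, and why we never need to know whether $B$ or $\pi$ is a function of the weights.

The argument also explains the uniform law. In the parametrization $u(\rho)$, the interface lies weakly above the direction $u(\rho)$ whenever the geodesic $\pi$ starts horizontally, and weakly below it otherwise. The first step of $\pi$ is decided by a race between two independent exponential variables of rates $\rho$ and $1-\rho$, and the first of them wins with probability $\rho$.

We have proved Theorems 1 and 2 of [9] in full. We have not reproved the auxiliary results of that paper on uniqueness and coalescence of infinite geodesics, which are of independent interest; see [16] for a later treatment.
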